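# A short proof of the constructive decomposition of the downward Löwenheim–Skolem theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirst and Zeng proved constructively that the downward Löwenheim–Skolem theorem is equivalent to the conjunction of two blurred choice axioms, DDC and BCC, and two blurred drinker paradoxes. We give a short, self-contained proof of their full theorem, based on one lemma about finite lists. Our construction applies DDC once. It uses no BCC, no fixed point of environments and no substitution in formulas. We also show that the blurred choice axioms, conjectured to be weaker than countable and dependent choice, are equivalent to them.

## 1. Setting and results

### Definitions

We use the constructive meta-theory of [KZ26], for example the Calculus of Inductive Constructions (CIC). Neither excluded middle nor any choice axiom is assumed. *Finite choice*, which picks a witness for each position of a finite list, is provable by induction. We write $\langle i,j\rangle$ for Cantor pairing, so $\langle i,j\rangle\ge j$.

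First-order formulas are built from atoms by $\bot,\to,\wedge,\vee,\forall,\exists$ and have Tarski semantics. As in [KZ26], there is no primitive equality, and a type is *countable* if it is a retract of $\mathbb N$. Terms and formulas over a countable signature are countable by Gödel numbering. A map $h:N\to M$ between models is an *elementary embedding* if

$$N\models\varphi(\bar t)\iff M\models\varphi(h\bar t)$$

for every formula $\varphi(\bar y)$ and every matching tuple $\bar t$ in $N$. Since satisfaction depends only on free variables, this agrees with the definition by environments in [KZ26].

- **DLS.** For every inhabited model $M$ of a countable signature, there are a countable model $N$ and an elementary embedding $N\to M$.

Each principle below is asserted for all inhabited types $A$ and all predicates $P$ or $R$. The variables $x,y,z$ range over $A$, the variables $k,m,n$ over $\mathbb N$, and $f$ over $\mathbb N\to A$.

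| Name | Statement |
|---|---|
| BDP | $\exists f\,[(\forall n\,P(f_n))\to\forall x\,P(x)]$ |
| BEP | $\exists f\,[(\exists x\,P(x))\to\exists n\,P(f_n)]$ |
| CC | $(\forall n\exists x\,R(n,x))\to\exists f\,\forall n\,R(n,f_n)$ |
| BCC | $(\forall n\exists x\,R(n,x))\to\exists f\,\forall n\exists m\,R(n,f_m)$ |
| DC | $(\forall x\exists y\,R(x,y))\to\exists f\,\forall n\,R(f_n,f_{n+1})$ |
| BDC | $(\forall x\exists y\,R(x,y))\to\exists f\,\forall n\exists m\,R(f_n,f_m)$ |
| BDC² | $(\forall x,y\,\exists z\,R(x,y,z))\to\exists f\,\forall m,n\,\exists k\,R(f_m,f_n,f_k)$ |
| OBDC² | $\exists f\,[(\forall x,y\,\exists z\,R(x,y,z))\leftrightarrow\forall m,n\,\exists k\,R(f_m,f_n,f_k)]$ |

A relation $\prec$ is *directed* if any $x,y$ have a common successor, that is, some $z$ with $x\prec z$ and $y\prec z$.

- **DDC.** If $\prec$ is directed on an inhabited type $A$, there is a sequence in $A$ any two of whose members have a common successor in the sequence.

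### Previous results

Classically, DLS is equivalent to DC [BBJ02, Esp12, Kar14]. The constructive analysis, including the blurred principles, is due to Kirst and Zeng [KZ25, KZ26]. Assuming CC for $A=\mathbb N$, written CC$_{\mathbb N}$, they show that DLS is equivalent to DC + BDP + BEP. Their main theorem needs no such assumption.

**Theorem A** (Kirst–Zeng [KZ26, §8]). *The following are equivalent:*

1. DLS;
2. DDC + BCC + BDP + BEP;
3. BDC² + BDP + BEP;
4. OBDC².

Theirs is the only earlier proof I know.

### What is new

Section 2 gives a simpler proof of Theorem A, for the full syntax and arbitrary countable signatures, including function symbols. It assumes no result of [KZ25, KZ26]. It also shows that DDC implies BCC, so BCC can be deleted from (2). Section 3 compares the two proofs.

Section 4, which is not needed for Theorem A, proves the following strengthening.

**Theorem B.** *Suppose the meta-theory has subtypes and search over $\mathbb N$, as CIC does. Then BCC is equivalent to CC, and each of DDC, BDC and BDC² is equivalent to DC. Hence, without assuming* CC$_{\mathbb N}$,

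$$\mathrm{DLS}\iff \mathrm{DC}+\mathrm{BDP}+\mathrm{BEP}.$$

Several ingredients are borrowed. Term models with witnessing constants go back to Henkin [Hen49], and Espíndola [Esp12] uses them to derive DLS from DC classically. The final induction in Proposition 2 is the Tarski–Vaught argument [TV57], in the blurred form of [KZ26]. The easy implications (1)⇒(4)⇒(3) and BDC²⇒DDC are proved as in [KZ26]. Listing every task infinitely often is a folklore device.

## 2. Proof of Theorem A

For a finite list $u$, let $|u|$ be its length and $ux$ the result of appending $x$. For a sequence $w$, let $w{\restriction}n$ be the list $(w_0,\dots,w_{n-1})$.

The entries of a sequence $s_0,s_1,\dots$ of nonempty lists can be enumerated without choice: at index $\langle i,k\rangle$, take the entry of $s_i$ in position $k\bmod|s_i|$.

**Lemma 1.** *Assume DDC. Suppose that for every finite list $u$ over $X$ there is $x\in X$ with $Q(u,x)$. Then there is $w:\mathbb N\to X$ such that*

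$$\forall n\,\exists m\;Q(w{\restriction}n,\,w_m).$$

*Proof.* Write $u\sqsubseteq s$ if $|u|\le|s|$ and every entry of $u$ occurs in $s$. Each such $u$ is given by a tuple of at most $|s|$ positions in $s$. So all of them can be collected in a finite list, possibly with repetitions, without deciding equality on $X$.

The hypothesis for the empty list shows that $X$ is inhabited. On nonempty lists over $X$, define

$$s\prec t\quad:\Longleftrightarrow\quad\text{for every }u\sqsubseteq s\text{ there is }x\text{ with }Q(u,x)\text{ and }ux\sqsubseteq t.$$

Taking $u=s$ shows:

$(*)$ If $s\prec t$, then $t$ contains every entry of $s$ and is longer than $s$.

The relation $\prec$ is directed. Given $s$ and $s'$, let $u_1,\dots,u_r$ list all $u$ with $u\sqsubseteq s$ or $u\sqsubseteq s'$. By finite choice, pick $x_i$ with $Q(u_i,x_i)$. The concatenation $u_1x_1\cdots u_rx_r$ is a common successor of $s$ and $s'$.

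Let $s_0,s_1,\dots$ be the sequence given by DDC, and let $w$ enumerate the entries of these lists. We claim that for every $n$ there is $i$ with $w{\restriction}n\sqsubseteq s_i$. This is trivial for $n=0$. If $w{\restriction}n\sqsubseteq s_i$ and $w_n$ occurs in $s_j$, take a common successor $s_l$ of $s_i$ and $s_j$. Then $w{\restriction}(n+1)\sqsubseteq s_l$ by $(*)$, which proves the claim.

Now, given $n$, take $i$ and $l$ with $w{\restriction}n\sqsubseteq s_i\prec s_l$. Some entry $x$ of $s_l$ satisfies $Q(w{\restriction}n,x)$, and $x=w_m$ for some $m$. ∎

**Proposition 2.** *DDC + BDP + BEP implies DLS.*

*Proof.* Let $M$ be a model with an element $a_0$. A *row* is a sequence $b:\mathbb N\to M$. Say that $b$ *tests* a predicate $P$ on $M$ if

$$(\forall k\,P(b(k)))\to\forall a\,P(a)\qquad\text{and}\qquad(\exists a\,P(a))\to\exists k\,P(b(k)).$$

Every predicate is tested by some row: interleave the rows given by BDP and BEP.

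*Terms.* Let $T$ be the countable type of terms built by the function symbols from new generators $c_{m,k}$, for $m,k\in\mathbb N$. A sequence $w$ of rows gives each $t\in T$ a value $t^w\in M$, by reading $c_{m,k}$ as $w_m(k)$. A finite list $u$ of rows gives a value $t^u$ in the same way, reading $c_{m,k}$ as $a_0$ when $m\ge|u|$. Thus $t^{w\restriction n}=t^w$ whenever $n$ exceeds the first index of every generator in $t$.

*Choosing the rows.* A *query* is a formula $\varphi(x,\bar y)$ together with a tuple $\bar t$ in $T$ matching $\bar y$. List the queries as $(\varphi_n,\bar t_n)$ so that each occurs at arbitrarily large $n$. For instance, put the $i$-th query of a Gödel enumeration at every index $\langle i,j\rangle$.

Apply Lemma 1 to the type of rows and the relation

$$Q(u,b)\quad:\Longleftrightarrow\quad b\text{ tests the predicate }\ a\mapsto M\models\varphi_n(a,\bar t_n^{\,u}),\ \text{ where }n=|u|.$$

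Let $w$ be the resulting sequence, and put $h(t)=t^w$.

Any query $(\varphi,\bar t)$ occurs at an index $n$ so large that $\bar t^{\,w\restriction n}=h\bar t$. So some row $w_m$ tests $a\mapsto M\models\varphi(a,h\bar t)$. Each entry $w_m(k)=h(c_{m,k})$ of that row is a value of $h$. Therefore, for either quantifier $\mathsf q\in\{\forall,\exists\}$,

$$(\mathsf q\,s\in T)\ M\models\varphi(hs,h\bar t)\iff(\mathsf q\,a\in M)\ M\models\varphi(a,h\bar t).\tag{$**$}$$

*The model.* Let $N$ have domain $T$. Interpret function symbols by $F^N(\bar t)=F\bar t$ and relation symbols by $S^N(\bar t):\Leftrightarrow S^M(h\bar t)$. We show by induction on $\varphi$ that $N\models\varphi(\bar t)$ iff $M\models\varphi(h\bar t)$, for all $\bar t$.

The map $h$ commutes with the function symbols, hence with evaluation of terms, so the claim holds for atoms. The cases $\bot,\to,\wedge,\vee$ are immediate. For a quantifier, the induction hypothesis and $(**)$ give

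$$N\models\mathsf qx\,\varphi(x,\bar t)\iff(\mathsf q\,s\in T)\ M\models\varphi(hs,h\bar t)\iff M\models\mathsf qx\,\varphi(x,h\bar t).$$

So $h$ is an elementary embedding. ∎

**Proof of Theorem A.**

(2)⇒(1) follows from Proposition 2.

(1)⇒(4). Regard $(A,R)$ as a model with one ternary relation. DLS gives an elementary embedding $h:N\to A$ and a surjection $j:\mathbb N\to N$. Put $f=h\circ j$. The sentence $\forall x\forall y\exists z\,R(x,y,z)$ holds in $A$ iff it holds in $N$. Since $j$ is onto and $h$ preserves and reflects $R$, it holds in $N$ iff $\forall m,n\,\exists k\,R(f_m,f_n,f_k)$.

(4)⇒(3). The forward half of OBDC² gives BDC². Taking $R(x,y,z):=P(x)$ gives BDP, and taking $R(x,y,z):=P(z)$ gives BEP.

(3)⇒(2). DDC is BDC² for $R(x,y,z):=x\prec z\wedge y\prec z$. Then BCC is Lemma 1 for $Q(u,x):=R(|u|,x)$. ∎

## 3. Comparison with the earlier proof

In [KZ26], each step extends an infinite environment by witnesses for all formulas at once. Infinite choice is therefore needed both within a step and to assemble the steps. Moreover, variables name different elements in different environments, so formulas must be translated between environments.

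Here each step makes only finitely many choices, because the length of a list selects the query. The witnesses may land in any row $w_m$. Every row already has names in $T$, so no translation is needed.

| Task | [KZ26] | Here |
|---|---|---|
| Finding a next stage | Two applications of BCC, each followed by merging countably many sequences | Finite choice |
| Passing to the limit | A three-part fixed-point argument, with a renaming substitution from the limit environment to a stage | One induction on $n$, and $t^{w\restriction n}=t^w$ for large $n$ |
| Elementarity | Induction using parallel substitutions in formulas | Induction without substitution |
| BDC²⇒BCC | A separate argument through BDC, a variant of BDC with a starting point, and an induction along a blurred path | An instance of Lemma 1 |

The proof in [KZ26] is machine-checked. The present proof has not been formalised.

## 4. Blurred choice is ordinary choice

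This section uses two further features of the meta-theory.

- **Subtypes.** We can form $\{x:A\mid P(x)\}$.
- **Search.** If $D$ is a decidable relation on $\mathbb N$ and $\forall n\exists m\,D(n,m)$, then there is a function $g$ with $D(n,g(n))$ for all $n$.

Both are available in CIC without axioms, and in intuitionistic set theory IZF. For search, take the least witness. Both also occur in [KZ26, §2.2], where search is called $\mathrm{CC}^\Delta_{\mathbb N}$.

The idea is to apply a blurred axiom to a type containing only correct witnesses, each labelled with the number it serves. The right witness can then be found by its label.

**Proof of Theorem B.** Clearly CC implies BCC.

*BCC⇒CC.* Suppose $\forall n\exists a\,R(n,a)$, and let

$$E=\{(n,a):\mathbb N\times A\mid R(n,a)\}.$$

Every $n$ is the first coordinate of some element of $E$. In particular, $E$ is inhabited. By BCC on $E$, there is $e:\mathbb N\to E$ such that every $n$ is the first coordinate of some $e_m$. This condition on $n$ and $m$ is an equation between natural numbers, so it is decidable. Search gives $g$ such that $e_{g(n)}$ has first coordinate $n$. The second coordinate $f_n$ of $e_{g(n)}$ then satisfies $R(n,f_n)$.

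For the dependent choice principles we prove the cycle DC⇒BDC²⇒DDC⇒BDC⇒DC. The first two implications are also in [KZ26].

*DC⇒BDC².* Suppose $\forall x,y\,\exists z\,R(x,y,z)$. Relate nonempty lists $s$ and $t$ if $t$ contains every entry of $s$ and, for all entries $x,y$ of $s$, some $z$ with $R(x,y,z)$. By finite choice every $s$ has such a $t$, so DC gives a path $s_0,s_1,\dots$. Any two entries of these lists lie in a common $s_i$, and so have a witness in $s_{i+1}$. Let $f$ enumerate all the entries.

*BDC²⇒DDC.* This was shown in the proof of Theorem A.

*DDC⇒BDC.* Suppose $\forall x\exists y\,R(x,y)$. Let $Q(u,y)$ say that either $u$ is empty or its last entry $x$ satisfies $R(x,y)$. Lemma 1, read at $n+1$, gives $\forall n\exists m\,R(w_n,w_m)$.

*BDC⇒DC.* We first derive BCC. Suppose $\forall n\exists a\,R(n,a)$, and consider the type of nonempty lists $(a_0,\dots,a_r)$ with $R(i,a_i)$ for all $i\le r$. It is inhabited, and each of its members can be extended. BDC for the relation $|s|<|t|$ gives a sequence of such lists in which each list is shorter than some other. By induction their lengths are unbounded, so an enumeration of their entries witnesses BCC. Hence CC holds, by the first part.

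Now suppose $\forall x\exists y\,R(x,y)$. BDC gives $f$ with $\forall n\exists m\,R(f_n,f_m)$, and CC gives $g$ with $R(f_n,f_{g(n)})$ for all $n$. Then $n\mapsto f_{g^n(0)}$ is a path through $R$.

The characterisation of DLS now follows from (1)⇔(3) in Theorem A. ∎

**Consequences.** Section 10 of [KZ26] conjectures that DDC does not imply BCC, and that none of BCC, BDC² and OBDC² implies CC$_{\mathbb N}$. Lemma 1 refutes the first conjecture. Theorem B refutes the others in every meta-theory with subtypes and search, including the one in which [KZ26] is formalised.

The separations in [KZ26] at a *fixed* type $A$ are unaffected, because our arguments change the type. We make no claim about their conjectures concerning Markov's principle.
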